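\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}

\title[Optimal isoperimetric stability]{Optimal isoperimetric stability for the Sobolev, Onofri and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a stability problem for the classical Sobolev inequality exactly, in every dimension $d\ge3$ and without symmetry or centering assumptions. We measure the deviation of a function from the optimizers by the failure of the spherical isoperimetric inequality in the conformal metric that the function defines. We compute the least Sobolev deficit compatible with a region of prescribed volume and boundary area. It is attained by two optimizers glued along a sphere. Consequently, the deficit controls the squared isoperimetric defect with best constant $(d-2)/(d-1)^2$, which equals the local constant and is not attained. We also obtain a sharp two-sided Brezis--Lieb inequality, an optimal bound for Hamilton's isoperimetric ratio by the Onofri deficit, and a dimension-free stability inequality with best constant $\pi$ for the logarithmic Sobolev inequality.
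\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge3$, $p=2d/(d-2)$ and $q=2(d-1)/(d-2)$. Aubin \cite{Au76} and Talenti \cite{Ta} proved that
\begin{equation}\label{eq:sob}
\|\nabla f\|_{L^2(\R^d)}^2\ge S_d\|f\|_{L^p(\R^d)}^2\,,\qquad S_d=\tfrac14d(d-2)|\Sp^d|^{2/d}\,,
\end{equation}
with equality precisely on
\[
\mathcal M_d\coloneqq\{c(\ell^2+|x-x_0|^2)^{-(d-2)/2}:c\in\R,\ \ell>0,\ x_0\in\R^d\}\,.
\]
By the theorem of Bianchi and Egnell \cite{BE}, the difference of the two sides is at least $c_{\rm BE}\operatorname{dist}_{\dot H^1}(f,\mathcal M_d)^2$. K\"onig showed that the best constant lies strictly below its local value \cite{KoSharp} and is attained \cite{KoEx}. Neither the constant nor the minimizers are known. For the fractional inequality on the line he conjectured the opposite behavior: the local constant is the best one and is not attained \cite{Ko1}. This was proved for orders close to $1/2$ by Peteranderl, Wei, and Wu \cite{PWW} and for all orders by Fang \cite{Fang}.

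Here we obtain a complete answer in every dimension $d\ge3$ for a geometric measure of the deviation from $\mathcal M_d$. Let $f\in\dot H^1(\R^d)$ with $\|f\|_p=1$. The metric $|f|^{4/(d-2)}\dd x^2$ has volume one, and it is round if $f\in\mathcal M_d$. A bounded open set $\Omega$ with smooth boundary has volume and normalized boundary area
\[
V_f(\Omega)\coloneqq\int_\Omega|f|^p\dd x\qquad\text{and}\qquad A_f(\Omega)\coloneqq|\Sp^d|^{-1/d}\int_{\partial\Omega}|f|^q\dd\mathcal H^{d-1}\,.
\]
Put $\kappa\coloneqq|\Sp^{d-1}|/|\Sp^d|$. The isoperimetric profile $I$ of the round sphere is given by $I(v)=\kappa\sin^{d-1}\theta$ for $v=\kappa\int_0^\theta\sin^{d-1}t\dd t$. We define the \emph{deficit} and the \emph{isoperimetric defect} by
\[
\delta(f)\coloneqq S_d^{-1}\|\nabla f\|_2^2-1\qquad\text{and}\qquad\D(f)\coloneqq\kappa^{-1}\sup_\Omega\big(I(V_f(\Omega))-A_f(\Omega)\big)\in[0,1]\,.
\]
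Both are conformally invariant. The defect vanishes exactly when $|f|\in\mathcal M_d$, and it controls the $L^p$-distance from $|f|$ to $\mathcal M_d$; see Proposition~\ref{prop:dist}.

\begin{theorem}\label{thm:const}
Let $d\ge3$. Every $f\in\dot H^1(\R^d)\setminus\mathcal M_d$ with $\|f\|_p=1$ satisfies
\[
\delta(f)>\frac{d-2}{(d-1)^2}\,\D(f)^2\,.
\]
The constant is optimal, even among functions arbitrarily close to $\mathcal M_d$ in $\dot H^1$.
\end{theorem}

For $\D$, the behavior that K\"onig predicted on the line therefore occurs in all dimensions. Theorem~\ref{thm:const} comes from a formula for the entire optimal stability function. Let
\begin{equation}\label{eq:phi}
\varphi(y)\coloneqq\int_0^1\frac{(1-z^2)^{d/2-1}}{(1-yz)^d}\dd z\,,\qquad y<1\,.
\end{equation}
For $0<v<1$ and $0<a\le I(v)$, there are unique $r>0$ and $y_1,y_2\in(-1,1)$ with
\begin{equation}\label{eq:param}
\kappa r^{d-1}=a\,,\qquad\kappa r^d\varphi(y_1)=v\,,\qquad\kappa r^d\varphi(y_2)=1-v\,.
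\end{equation}
We set
\begin{equation}\label{eq:Phi}
\tau(v,a)\coloneqq\frac{y_1+y_2}r\,,\qquad\Phi(v,a)\coloneqq c_d\int_a^{I(v)}\tau(v,a')\dd a'\,,\qquad c_d\coloneqq\frac{2(d-2)}{d(d-1)}\,.
\end{equation}
The integral also defines $\Phi(v,0)$, and we put $\Phi(v,a)=0$ for $a>I(v)$. Formula \eqref{eq:closed} gives $\Phi$ in closed form.

\begin{theorem}\label{thm:profile}
Let $d\ge3$, $f\in\dot H^1(\R^d)$ and $\|f\|_p=1$. Every $\Omega$ with $0<V_f(\Omega)<1$ satisfies
\begin{equation}\label{eq:main}
\delta(f)\ge\Phi\big(V_f(\Omega),A_f(\Omega)\big)\,.
\end{equation}
Each pair $(v,a)$ with $0<v<1$ and $0<a\le I(v)$ occurs with equality. One can take the unit ball for $\Omega$ and, for $f$, a multiple of
\[
\begin{cases}\big(1-y_1+(1+y_1)|x|^2\big)^{-(d-2)/2}&\text{if }|x|\le1\,,\\ \big(1+y_2+(1-y_2)|x|^2\big)^{-(d-2)/2}&\text{if }|x|\ge1\,.\end{cases}
\]
\end{theorem}

These extremals run from one bubble at $a=I(v)$ to two separated bubbles as $a\to0$. The first end determines the constant in Theorem~\ref{thm:const}. The second gives the exact cost of cutting a function along an arbitrary hypersurface.

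\begin{corollary}\label{cor:cut}
For $d\ge3$, every $f\in\dot H^1(\R^d)$ and every bounded open $\Omega$ with smooth boundary,
\[
S_d\big(\|f\|_{L^p(\Omega)}^2+\|f\|_{L^p(\R^d\setminus\Omega)}^2\big)\le\|\nabla f\|_2^2+(d-2)|\Sp^{d-1}|^{1/(d-1)}\|f\|_{L^q(\partial\Omega)}^2\,.
\]
Both constants are optimal.
\end{corollary}

Our results have counterparts at both ends of the range of dimensions. We write $\mu$ for the uniform probability measure on the sphere.

\begin{theorem}\label{thm:onofri}
Let $u\in H^1(\Sp^2)$ with $\int e^{2u}\dd\mu=1$, and let $\Omega\subset\Sp^2$ be open with smooth nonempty boundary. Set $v=\int_\Omega e^{2u}\dd\mu$, $a=\frac1{4\pi}\int_{\partial\Omega}e^u\dd\mathcal H^1$ and $\lambda=a^2/(v(1-v))$. If $\lambda\le1$, then
\[
\int_{\Sp^2}\big(|\nabla u|^2+2u\big)\dd\mu\ge\lambda-1-\log\lambda\,.
\]
Equality occurs for every $v\in(0,1)$ and every $\lambda\in(0,1]$.
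\end{theorem}

The left side is the deficit in Onofri's inequality \cite{On}, and $4\pi\lambda$ is Hamilton's isoperimetric ratio \cite{Ham} for the metric $e^{2u}g_{\Sp^2}$. In view of Polyakov's formula \cite{OPS}, the theorem is an optimal lower bound for this ratio in terms of the determinant of the Laplacian.

Let $\gamma$ be the standard Gaussian density on $\R^n$. Let $N$ be the standard normal distribution function and $I_\gamma=N'\circ N^{-1}$.

\begin{corollary}\label{cor:lsi}
Let $n\ge1$ and $w\in H^1(\gamma)$ with $\int w^2\gamma\dd x=1$. For every bounded open $\Omega\subset\R^n$ with smooth boundary,
\[
\int_{\R^n}\big(2|\nabla w|^2-w^2\log w^2\big)\gamma\dd x\ge\pi\Big(I_\gamma\Big(\int_\Omega w^2\gamma\dd x\Big)-\int_{\partial\Omega}w^2\gamma\dd\mathcal H^{n-1}\Big)_+^2\,.
\]
The constant $\pi$ is optimal for every $n$.
\end{corollary}

\begin{remark}
The defect $\D$ is weaker than the gradient distance, and we do not determine $c_{\rm BE}$. We exhibit extremals in Theorems~\ref{thm:profile} and~\ref{thm:onofri} but do not classify them.
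\end{remark}

\subsection{Related results}
The closest earlier work concerns Sobolev inequalities with a boundary term, which go back to Brezis and Lieb \cite{BL85}. Carlen and Loss \cite{CL} found the least Dirichlet energy on a half-space for prescribed critical norms in the interior and on the boundary; see also \cite{MN}. Applying their theorem on both sides of $\partial\Omega$ gives \eqref{eq:main} when $\partial\Omega$ is a round sphere. What is new in Theorem~\ref{thm:profile} is that no other hypersurface does better. Maggi and Villani \cite{MV} proved by mass transport that balls are extremal for the one-sided problem among domains of finite volume. In our problem the two sides are coupled, and one of them is an exterior domain. The second constant in Corollary~\ref{cor:cut} is twice the trace constant of Escobar \cite{Es} and Beckner \cite{Be}.

For the gradient distance, Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} found the order of $c_{\rm BE}$ in $d$ and deduced dimension-free stability for the logarithmic Sobolev inequality. Other dimension-free estimates appear in \cite{ELS}. Wei, Yan, and Ye \cite{WYY} recently proved Aubin's inequality for functions with vanishing barycenter with both optimal constants; see also \cite{FJWX}. Their theorem can be read as a sharp linear stability estimate around the optimizer selected by the barycenter. We do not use it.

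\subsection{Proof strategy}
In Section~\ref{sec:2} we describe a rotationally symmetric function by the area of its parallels as a function of the enclosed volume, a variable familiar from \cite{BP}. The energy is convex in this area function. In Section~\ref{sec:3} we use the convexity to identify the glued bubbles as minimizers, and we exclude competitors with several interfaces.

The main difficulty is the reduction to symmetric competitors, since $\partial\Omega$ need not be a level set of $f$. In Section~\ref{sec:4} we encode the pair $(f,\Omega)$ in one complex-valued function. Its modulus is $|f|$, and its phase turns by a small angle across $\partial\Omega$. This is a conformally invariant form of the Modica--Mortola approximation \cite{MM}. The resulting problem has $C^1$ minimizers and only two constraints, so the reflection method of Lopes \cite{Lo} and Mari\c s \cite{Ma} applies. Hyperplanes alone would give only axial symmetry in $\R^d$. Reflections in spheres, as in \cite{FL}, supply the missing parameter.

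Section~\ref{sec:5} treats the Onofri inequality. In Section~\ref{sec:6} we estimate $\tau$ and deduce Theorem~\ref{thm:const} and the corollaries.

\section{Preliminaries}\label{sec:2}

\subsection{Passing to the sphere}
We denote points of $\Sp^d$ by $\omega$ and put $z=\omega_{d+1}$. Under the stereographic projection with $z=(1-|x|^2)/(1+|x|^2)$, write $f(x)=|\Sp^d|^{-1/p}(1+z)^{(d-2)/2}u(\omega)$. Then $1+\delta(f)=E(u)$, where
\[
E(u)\coloneqq\int_{\Sp^d}\big(|u|^2+b|\nabla u|^2\big)\dd\mu\,,\qquad b\coloneqq\frac4{d(d-2)}\,.
\]
Volume and area become
\[
V_u(\Omega)=\int_\Omega|u|^p\dd\mu\,,\qquad A_u(\Omega)=\frac1{|\Sp^d|}\int_{\partial\Omega}|u|^q\dd\mathcal H^{d-1}\,.
\]
We allow all open $\Omega\subset\Sp^d$ with smooth boundary. This does not change $\D$, because we may rotate $\Omega$ slightly and pass to its complement. For a M\"obius map $\chi$ with Jacobian $J_\chi$, the \emph{conformal change} $(u,\Omega)\mapsto(J_\chi^{1/p}u\circ\chi,\chi^{-1}\Omega)$ preserves $E$, $V$ and $A$. We may assume $u\ge0$. Note that $2q=p+2$.

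\subsection{The defect as a distance}
The spherical isoperimetric inequality shows that $\D=0$ on $\mathcal M_d$. A variant of Hersch's argument \cite{He} gives a quantitative converse.

\begin{proposition}\label{prop:dist}
If $u\ge0$, $\|u\|_p=1$ and $\int u^p\omega\dd\mu=0$, then $1-\|u\|_2^2\le2(d+1)\D(u)$. In particular, $\operatorname{dist}_{L^p}(|f|,\mathcal M_d)^p\le C_d\D(f)$ whenever $\|f\|_p=1$.
\end{proposition}

\begin{proof}
Fix $j$ and let $m_j=\int\omega_j^2u^p\dd\mu$. Put $s(t)=V_u(\{\omega_j>t\})$ and define $F$ on $[0,1]$ by $F(s(t))=\int_{\{\omega_j>t\}}\omega_ju^p\dd\mu$. Then
\[
0\le F(s)\le\min\{s,1-s\}\,,\qquad\int_0^1F'(s)^2\dd s=m_j=\int_{-1}^1F(s(t))\dd t\,.
\]
Let $h=dF/I$. Concavity of $I$ gives $h\le d/(2\kappa)$. The function $F_0=I^{d/(d-1)}$ is a positive solution of $-F_0''=dF_0/I^2$. The resulting Hardy inequality gives $\int_0^1h^2\le dm_j$. Under $u^p\dd\mu$ the variable $s(\omega_j)$ is uniformly distributed. Hence, by the coarea formula,
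\begin{align*}
\int u^2|\nabla\omega_j|^2\dd\mu+dm_j&\ge2\int u^q|\nabla\omega_j|\,h(s(\omega_j))\dd\mu\\
&\ge2\int_{-1}^1\big(I(s(t))-\kappa\D\big)h(s(t))\dd t\ge2dm_j-2d\D\,.
\end{align*}
We sum over $j$, using $\sum m_j=1$ and $\sum|\nabla\omega_j|^2=d$, and obtain the first claim. The moment condition can be arranged by a conformal change \cite{He}. The second claim follows from $\frac2pt^p+1-\frac2p-t^2\ge c|t-1|^p$ for $t\ge0$, with $c=c(p)>0$.
\end{proof}

\subsection{Zonal functions and glued bubbles}
We call a function or set \emph{zonal} if it depends only on $z$. For such objects $\dd\mu=\kappa(1-z^2)^{d/2-1}\dd z$, and a parallel has area $\kappa u^q(1-z^2)^{(d-1)/2}$. These expressions make sense for real $d>2$, with $\kappa$ chosen so that $\mu$ has mass one. We allow such $d$ here and in Section~\ref{sec:3}.

The substitution $z\mapsto(y-z)/(1-yz)$ in \eqref{eq:phi} gives
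\begin{equation}\label{eq:cap}
(1-y^2)^{d/2}\varphi(y)=\int_{-1}^y(1-z^2)^{d/2-1}\dd z\,,\qquad|y|<1\,.
\end{equation}
Thus $\varphi$ is an increasing bijection from $(-1,1)$ onto $(1/d,\infty)$, and
\begin{equation}\label{eq:ode}
(1-y^2)\varphi'=1+d\,y\varphi\,,\qquad\kappa(1-y^2)^{d/2}\big(\varphi(y)+\varphi(-y)\big)=1\,.
\end{equation}
Given $v$, choose $y_0$ with $\mu(\{z<y_0\})=v$, and let $r_0=\sqrt{1-y_0^2}$. For $a=I(v)$, the solution of \eqref{eq:param} is $(r,y_1,y_2)=(r_0,y_0,-y_0)$. As $a$ decreases to zero, $y_1$ and $y_2$ increase to one. It follows that $\tau(v,\cdot)$ is strictly decreasing, that $0\le\tau<2/r$, and that $\Phi$ is continuous on $(0,1)\times[0,\infty)$ and convex in $a$.

Let $u>0$ be zonal and Lipschitz. With $z=-\tanh t$, put $\varrho=u^{2/(d-2)}/\cosh t$. The parallel at $t$ has area $B=\kappa\varrho^{d-1}$ and encloses the volume $s=\kappa\int_{-\infty}^t\varrho^d$. We call $B$, as a function of $s$, the \emph{profile} of $u$. An integration by parts gives $E(u)=\kappa\frac{d-2}d\int_\R\varrho^{d-4}(\varrho^2+\varrho_t^2)\dd t$. In the variable $s$ this reads
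\begin{equation}\label{eq:L}
E(u)=L(B)\coloneqq\frac{d-2}d\int\big(\varrho^{-2}+\eta^2\big)\dd s\,,\qquad\varrho=\Big(\frac B\kappa\Big)^{\frac1{d-1}},\quad\eta=\frac{B'}{d-1}\,.
\end{equation}
The functional $L$, with values in $[0,\infty]$, is convex on $\mathcal B\coloneqq\{B\in H_0^1(0,1):B\ge0\}$.

The \emph{glued bubble} $u_{v,a}$ is defined by
\begin{equation}\label{eq:glued}
u_{v,a}^{2/(d-2)}=\frac r{1-y_1z}\quad\text{for }z\ge0\,,\qquad u_{v,a}^{2/(d-2)}=\frac r{1+y_2z}\quad\text{for }z\le0\,.
\end{equation}
It corresponds to the function in Theorem~\ref{thm:profile}. By \eqref{eq:param}, its total volume is one, and the hemisphere $\{z>0\}$ has volume $v$ and boundary area $a$. On the two hemispheres $1/\varrho=(\cosh t-y_i\sinh|t|)/r$. Since $\eta=-(1/\varrho)_t$, its profile $B_{v,a}$ solves
\begin{equation}\label{eq:EL1}
\eta'=-\frac1{B\varrho^2}+\tau(v,a)\,\delta_v\,,
\end{equation}
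where $\delta_v$ is the Dirac mass at $v$. Moreover, $\varrho^{-2}-\eta^2=(1-y_i^2)/r^2$ on the two pieces.

\section{The one-dimensional problem}\label{sec:3}

\subsection{A single interface}

\begin{lemma}\label{lem:one}
Let $0<a\le I(v)$ and $\tau=\tau(v,a)$. Every $B\in\mathcal B$ satisfies
\begin{equation}\label{eq:calib}
L(B)+c_d\tau B(v)\ge L(B_{v,a})+c_d\tau a\,.
\end{equation}
Furthermore,
\begin{equation}\label{eq:closed}
L(B_{v,a})=1+\Phi(v,a)=\frac{(1-y_1^2)v+(1-y_2^2)(1-v)}{r^2}-\frac2d\,\tau a\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho$ and $\eta$ belong to $B_{v,a}$, and put $\xi=B-B_{v,a}$. Convexity and \eqref{eq:EL1} give
\[
L(B)-L(B_{v,a})\ge c_d\int_0^1\Big(\eta\xi'-\frac\xi{B_{v,a}\varrho^2}\Big)\dd s=-c_d\tau\xi(v)\,.
\]
Near $s=0$ we have $\eta=O(s^{-1/d})$, $\eta'=O(s^{-1-1/d})$ and $\xi=O(s^{1/2})$, and similarly near $s=1$. As $d>2$, the integrals converge and there are no boundary terms. This proves \eqref{eq:calib}.

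Taking $B=B_{v,a'}$, exchanging $a$ and $a'$, and letting $a'\to a$, we find $\partial_aL(B_{v,a})=-c_d\tau(v,a)$. For $a=I(v)$ the glued bubble is a Sobolev optimizer, so $L=1$. This gives the first equality in \eqref{eq:closed}. The second follows by integrating over both pieces the identity
\[
\frac{d-2}d(\varrho^{-2}+\eta^2)=\varrho^{-2}-\eta^2+\frac2d(B\eta)'\,.\qedhere
\]
\end{proof}

In particular, $L\ge1$ on $\mathcal B$. Letting $a\to0$ in \eqref{eq:closed} and using \eqref{eq:cap}, we obtain
\begin{equation}\label{eq:zero}
1+\Phi(v,0)=v^{2/p}+(1-v)^{2/p}\,.
\end{equation}

\subsection{Excluding several interfaces}

\begin{proposition}\label{prop:1d}
Let $B\in\mathcal B$, and let $S\subset(0,1)$ be a finite union of intervals of total length $v\in(0,1)$. Then
\[
L(B)\ge1+\Phi\Big(v,\sum_{s\in\partial S}B(s)\Big)\,.
\]
\end{proposition}

\begin{proof}
Fix $0<a<I(v)$ and $\tau=\tau(v,a)>0$. We claim that
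\begin{equation}\label{eq:claim}
L(B)+c_d\tau\sum_{s\in\partial S}B(s)\ge1+\Phi(v,a)+c_d\tau a\,.
\end{equation}
If the sum is below $I(v)$, the proposition follows by letting $a$ decrease to it. Otherwise it follows from $L\ge1$.

We minimize $L(B)+c_d\tau\sum_{j=1}^nB(s_j)$ over $B\in\mathcal B$, over $n\le\#\partial S$, and over $0\le s_1\le\dots\le s_n\le1$. The points cut $[0,1]$ into pieces of lengths $\ell_0,\dots,\ell_n$, and we require $\ell_0+\ell_2+\dots\in\{v,1-v\}$. A minimizer exists by weak compactness in $H_0^1$ and Fatou's lemma. Choose one with the least $n$. Then $n\ge1$ and all $\ell_j>0$. If $n=1$, then \eqref{eq:claim} follows from Lemma~\ref{lem:one}, after the reflection $s\mapsto1-s$ if necessary. It remains to exclude $n\ge2$.

\emph{Step 1: The Euler--Lagrange equation.}
Let $B$ be a minimizer for fixed points $0<s_1<\dots<s_n<1$. Adding nonnegative test functions and using monotone convergence shows that $1/(B\varrho^2)$ is locally integrable in $(0,1)$ and that
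\[
\eta'\le-\frac1{B\varrho^2}+\tau\sum_j\delta_{s_j}\,.
\]
Thus $B$ is the sum of a concave and a piecewise affine function, so it is locally Lipschitz. Local integrability of $B^{-(d+1)/(d-1)}$ now forces $B>0$ in $(0,1)$. Variations of both signs are therefore allowed, and the last inequality is an equality. As $\varrho'/\varrho=\eta/B$, the quantity $\varrho^{-2}-\eta^2$ equals a constant $K_j$ on the $j$th piece.

Stretching the $j$th piece linearly to length $\ell_j+\varepsilon$ preserves the values at its endpoints. It changes $L$ by
\begin{equation}\label{eq:stretch}
\frac{d-2}dK_j\,\varepsilon+O(\varepsilon^2)\,.
\end{equation}

\emph{Step 2: Three or more interfaces.}
We may move length from piece $j$ to piece $j+2$ and back, so \eqref{eq:stretch} gives $K_j=K_{j+2}$. The one-sided limits $\eta_\pm$ at $s_j$ satisfy $\eta_+-\eta_-=\tau$ and $\eta_+^2-\eta_-^2=K_{j-1}-K_j$. Hence
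\[
\varrho(s_j)^{-2}=K_j+\eta_+^2=\frac{K_0+K_1}2+\frac{\tau^2}4+\frac{(K_0-K_1)^2}{4\tau^2}\,,
\]
and all $B(s_j)$ are equal. If $n\ge3$, we can interchange pieces $1$ and $2$. This preserves $L$ and the constraint and removes two interfaces, a contradiction.

\emph{Step 3: Two interfaces.}
Consider the minimizer for any two fixed interior points. Put $h_0=\eta(s_1-)$ and $h_2=-\eta(s_2+)$. On the first piece $\eta$ decreases from $+\infty$ to $h_0$, and $-\kappa\eta'=(K_0+\eta^2)^{(d+1)/2}$. The last piece is analogous. Together with the jump conditions, this gives
\[
K_i=K_1+2\tau h_i+\tau^2\,,\qquad\ell_i=\kappa\int_{h_i}^\infty\frac{\dd\eta}{(K_i+\eta^2)^{(d+1)/2}}\,,\qquad i=0,2\,.
\]
If $K_0\ge K_2$, then $h_0\ge h_2$ and hence $\ell_0\le\ell_2$. In other words, $\ell_0>\ell_2$ implies $K_0<K_2$.

Suppose that our minimizer has $n=2$, say with $\ell_0\ge\ell_2$. For $0\le\varepsilon<\ell_2$, let $M(\varepsilon)$ be the minimum for the lengths $(\ell_0+\varepsilon,\ell_1,\ell_2-\varepsilon)$. By stretching, $M$ is continuous. By \eqref{eq:stretch}, its upper right derivative is negative at every $\varepsilon>0$. Thus $M$ is strictly decreasing, which contradicts minimality.
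\end{proof}

\section{Comparison by reflections}\label{sec:4}

In this section $d\ge3$ is an integer and $\beta>0$ is fixed.

\subsection{A complex-valued approximation}
Let $k\in\mathbb N$. For $\Psi\in H^1(\Sp^d,\mathbb C)$, write $\Psi=ue^{i\vartheta}$ with $u=|\Psi|$, and put $\zeta=\cos k\vartheta$ where $u>0$. Define
\[
\mathcal J_k(\Psi)\coloneqq E(\Psi)+\Lambda_k\int u^p(1-\zeta^2)\dd\mu\,,\qquad\Lambda_k\coloneqq\frac{\beta^2k^2}{16b}\,,
\]
and $W=(W_+,W_-)$, where $W_\pm(\Psi)\coloneqq\frac12\int u^p(1\pm\zeta)\dd\mu$. The functions $u^p(1-\zeta^2)$ and $u^p(1\pm\zeta)$ are $C^1$ and homogeneous of degree $p$ in $\Psi\in\mathbb C$. In particular, $\mathcal J_k$ and $W$ are conformally invariant.

\begin{lemma}\label{lem:mm}
\textup{(a)} For smooth $u>0$ and smooth $\Omega$ with nonempty boundary, there are $\Psi_k$ with $|\Psi_k|=u$, $W_+(\Psi_k)\to V_u(\Omega)$ and $\mathcal J_k(\Psi_k)\to E(u)+\beta A_u(\Omega)$.

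\textup{(b)} If $\Psi$ is smooth and nowhere zero, then
\begin{gather*}
\mathcal J_k(\Psi)\ge E(u)+\frac\beta2\int_{-1}^1A_u(\{\zeta>\sigma\})\dd\sigma\,,\\
\int_{-1}^1\big|V_u(\{\zeta>\sigma\})-W_+(\Psi)\big|\dd\sigma\le\frac{\mathcal J_k(\Psi)}{\Lambda_k}\,.
\end{gather*}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:amgm}
\mathcal J_k(\Psi)-E(u)=\int\big(bu^2|\nabla\vartheta|^2+\Lambda_ku^p\sin^2k\vartheta\big)\dd\mu\ge\frac\beta2\int u^q|\nabla\zeta|\dd\mu\,.
\end{equation}
The coarea formula gives the first inequality in (b). The second follows from $\int_{-1}^1|\mathbf 1_{\{\zeta>\sigma\}}-\frac{1+\zeta}2|\dd\sigma=1-\zeta^2$.

For (a), let $\mathsf d$ be the signed distance to $\partial\Omega$ in the metric $u^{4/(d-2)}g_{\Sp^d}$, positive in $\Omega$. Take $\zeta=\tanh(k\sqrt{\Lambda_k/b}\,\mathsf d)$ and $\vartheta=k^{-1}\arccos\zeta$. Since $|\nabla\mathsf d|=u^{2/(d-2)}$ almost everywhere, \eqref{eq:amgm} is an equality. Its right side tends to $\beta A_u(\Omega)$ by the coarea formula, and $(1+\zeta)/2\to\mathbf 1_\Omega$ almost everywhere.
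\end{proof}

\subsection{Compactness and symmetry}
We use the following standard consequence of the refined Sobolev inequality \cite{Ge,KV}. For all $C,\varepsilon>0$ there is $\varepsilon'>0$ with this property: if $E(\Psi_n)\le C$ and $\|\Psi_n\|_p^p\ge\varepsilon$, then, after conformal changes, a subsequence converges weakly to a function $\Psi$ with $\|\Psi\|_p^p\ge\varepsilon'$.

\begin{proposition}\label{prop:sym}
For every $\Psi\in H^1(\Sp^d,\mathbb C)$ and $\varepsilon>0$ there are finitely many zonal functions $\Psi^j\in H^1(\Sp^d,\mathbb C)$ with
\[
\sum_j\mathcal J_k(\Psi^j)\le\mathcal J_k(\Psi)\qquad\text{and}\qquad\Big|W(\Psi)-\sum_jW(\Psi^j)\Big|\le\varepsilon\,.
\]
\end{proposition}

\begin{proof}
For $w\in[0,\infty)^2$, let $m(w)$ be the infimum of $\liminf_n\mathcal J_k(\Psi_n)$ over all sequences with $W(\Psi_n)\to w$. Call $\Theta$ a \emph{minimizer} if $\mathcal J_k(\Theta)=m(W(\Theta))$.

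\emph{Step 1: Splitting into minimizers.}
If $\Psi_n\to\Theta$ weakly and almost everywhere, the Brezis--Lieb lemma \cite{BL83} gives
\begin{align*}
\mathcal J_k(\Psi_n)&=\mathcal J_k(\Theta)+\mathcal J_k(\Psi_n-\Theta)+o(1)\,,\\
W(\Psi_n)&=W(\Theta)+W(\Psi_n-\Theta)+o(1)\,.
\end{align*}
Every function has conformal changes that tend weakly to zero. Adding these to a second function shows that $m(w+w')\le m(w)+m(w')$.

Let $w=W(\Psi)$ and suppose $|w|>\varepsilon$. Take a sequence that realizes $m(w)$. After conformal changes, a subsequence has a weak limit $\Theta$ with $\|\Theta\|_p^p\ge\varepsilon'$. Then
\[
m(w)\ge\mathcal J_k(\Theta)+m(w-W(\Theta))\ge m(W(\Theta))+m(w-W(\Theta))\ge m(w)\,.
\]
Hence $\Theta$ is a minimizer. We repeat the argument with $w-W(\Theta)$, with the same $\varepsilon'$. After finitely many steps the remainder has norm at most $\varepsilon$. It now suffices to replace each minimizer $\Theta\ne0$ by a zonal one with the same value of $W$.

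\emph{Step 2: Regularity.}
If $W_+(\Theta)W_-(\Theta)=0$, a constant with $\zeta=\pm1$ is such a replacement, by the Sobolev inequality. Assume that $W_\pm(\Theta)>0$. The derivatives of the two constraints are then linearly independent. Indeed, a linear relation with coefficients $\alpha_\pm$ implies
\[
\alpha_+(1+\zeta)+\alpha_-(1-\zeta)=0\qquad\text{and}\qquad(\alpha_+-\alpha_-)(1-\zeta^2)=0
\]
almost everywhere on $\{\Theta\ne0\}$. Either $\alpha_+=\alpha_-$, or $\zeta$ takes both values $\pm1$ on sets of positive measure. In both cases $\alpha_\pm=0$.

The Lagrange multiplier rule gives a semilinear system with $|\Delta\Theta|\le C(1+|\Theta|^{p-2})|\Theta|$. Since $|\Theta|^{p-2}\in L^{d/2}$, the Brezis--Kato theorem \cite{BK} and elliptic regularity show that $\Theta\in C^1$. The same holds for every minimizer with this value of $W$.

\emph{Step 3: Reflections.}
Say that a hyperplane of $\R^{d+1}$ \emph{bisects} $\Theta$ if it halves both measures $u^p(1\pm\zeta)\dd\mu$. Suppose that it also contains the origin. We can then extend $\Theta$ evenly from either hemisphere. Both extensions have the same $W$ as $\Theta$, and their values of $\mathcal J_k$ average to $\mathcal J_k(\Theta)$. So both are minimizers.

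Suppose that $\Theta$ is even in each of $\omega_1,\dots,\omega_j$, where $0\le j<d$. We project the two measures onto the remaining $d+1-j\ge2$ coordinates. The ham sandwich theorem gives a bisecting hyperplane $\{e\cdot\omega=c\}$ with $|e|=1$, $e_1=\dots=e_j=0$ and $|c|<1$. A conformal dilation with poles $\pm e$, followed by a rotation of the remaining coordinates, takes its intersection with the sphere to $\{\omega_{j+1}=0\}$. These maps commute with the first $j$ reflections. An even extension now gives a minimizer that is also even in $\omega_{j+1}$. By induction, we may assume that $\Theta$ is even in each of $\omega_1,\dots,\omega_d$.

Let $e\in\R^d\times\{0\}$ be a unit vector. The map $(\omega',z)\mapsto(-\omega',z)$ preserves $\Theta$ and exchanges the two sides of $e^\perp$, so $e^\perp$ bisects $\Theta$. The even extensions across $e^\perp$ are minimizers and hence $C^1$. This forces $\partial_e\Theta=0$ on $e^\perp\cap\Sp^d$. At a point $(\omega',z)$ with $\omega'\ne0$, the vectors $e\perp\omega'$ span the tangent space of the parallel. Therefore $\Theta$ is zonal.
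\end{proof}

\subsection{Removing the approximation}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The statement on equality follows from \eqref{eq:L} and \eqref{eq:closed}. For the inequality we may assume that $u$ is smooth and positive, by density, the trace theorem and continuity of $\Phi$. Put $v=V_u(\Omega)$ and $a=A_u(\Omega)>0$. If $a\ge I(v)$, the claim is \eqref{eq:sob}. Otherwise take $\beta=c_d\tau(v,a)$ and define
\[
\Gamma(v')\coloneqq\min_{a'\ge0}\big(\Phi(v',a')+\beta a'\big)\quad\text{for }0<v'<1\,,\qquad\Gamma(0)=\Gamma(1)=0\,.
\]
This function is nonnegative, and it is continuous on $(0,1)$. Convexity of $\Phi(v,\cdot)$ gives $\Gamma(v)=\Phi(v,a)+\beta a$.

Apply Proposition~\ref{prop:sym} with $\varepsilon=1/k$ to the functions $\Psi_k$ of Lemma~\ref{lem:mm}(a). Approximate the resulting $\Psi^j$ in $H^1$ by polynomials in $z$. The range of such a polynomial on $[-1,1]$ has measure zero in $\mathbb C$, so adding a small constant removes its zeros. Finally, multiply all $\Psi^j$ by a common factor $1+o(1)$ so that $\sum_j\|\Psi^j\|_p^p=1$. As $k\to\infty$,
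\[
\sum_j\mathcal J_k(\Psi^j)\le E(u)+\beta a+o(1)\qquad\text{and}\qquad\sum_jW_+(\Psi^j)\to v\,.
\]

Let $u^j$ and $\zeta^j$ belong to $\Psi^j$, and put
\[
v_k(\sigma)=\sum_jV_{u^j}(\{\zeta^j>\sigma\})\,,\qquad a_k(\sigma)=\sum_jA_{u^j}(\{\zeta^j>\sigma\})\,.
\]
For almost every $\sigma$, these sets are bounded by finitely many parallels. Placing the profiles of the $u^j$ end to end gives a function in $\mathcal B$ that vanishes at the junctions. Hence $\sum_jE(u^j)\ge1$, and Proposition~\ref{prop:1d} gives $\sum_jE(u^j)\ge1+\Phi(v_k(\sigma),a_k(\sigma))$ whenever $0<v_k(\sigma)<1$. By Lemma~\ref{lem:mm}(b),
\[
\sum_j\mathcal J_k(\Psi^j)\ge1+\frac12\int_{-1}^1\Gamma(v_k(\sigma))\dd\sigma\,,
\]
and $v_k\to v$ in $L^1(-1,1)$. Fatou's lemma yields $E(u)+\beta a\ge1+\Gamma(v)$, which is \eqref{eq:main}.
\end{proof}

\section{The limiting inequality in dimension two}\label{sec:5}

For $d=2$ we have $\kappa=1/2$, $I(v)^2=v(1-v)$ and $\varphi(y)=1/(1-y)$. With $\lambda=a^2/I(v)^2$, the equations \eqref{eq:param} give
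\begin{equation}\label{eq:two}
r=2a\,,\qquad1-y_1=\frac{2a^2}v\,,\qquad1-y_2=\frac{2a^2}{1-v}\,,\qquad\tau=\frac{1-\lambda}a\,.
\end{equation}
We define $\Phi$ by \eqref{eq:Phi} with $2$ in place of $c_d$. Then $\Phi(v,a)=\lambda-1-\log\lambda$ for $\lambda\le1$. Put $F(u)=\int(|\nabla u|^2+2u)\dd\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:onofri}]
\emph{Step 1: Zonal competitors.}
Let $u$ be a polynomial in $z$ with $\int e^{2u}\dd\mu=1$, and let $\Omega$ be bounded by finitely many parallels. For real $d>2$, apply Proposition~\ref{prop:1d} to the profile of $u_d=e^{(d-2)u/2}/\|e^{(d-2)u/2}\|_p$. As $d\downarrow2$,
\[
E(u_d)-1=\tfrac{d-2}2F(u)+o(d-2)\qquad\text{and}\qquad c_d=(d-2)(1+o(1))\,.
\]
The quantities $V_{u_d}(\Omega)$, $A_{u_d}(\Omega)$, $I$ and $\tau$ converge to their two-dimensional counterparts. Hence $F(u)\ge\Phi(v,a)$.

\emph{Step 2: General competitors.}
By density, let $u$ be smooth. For $\lambda=1$ the claim is Onofri's inequality, so let $\lambda<1$ and $\beta=2\tau(v,a)$. For real $U,\vartheta\in H^1(\Sp^2)$ and $\zeta=\cos k\vartheta$, set
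\[
\mathcal J_k=F(U)+\int\Big(|\nabla\vartheta|^2+\frac{\beta^2k^2}{16}e^{2U}(1-\zeta^2)\Big)\dd\mu\,,\qquad W_\pm=\frac12\int e^{2U}(1\pm\zeta)\dd\mu\,.
\]
These are invariant under $(U,\vartheta)\mapsto(U\circ\chi+\frac12\log J_\chi,\vartheta\circ\chi)$. Lemma~\ref{lem:mm} holds with the same proof, with $F$, $e^{2U}$ and $e^U$ in place of $E$, $u^p$ and $u^q$.

Prescribe $W_\pm>0$ with sum one. Along a minimizing sequence we may assume $\int e^{2U}\omega\dd\mu=0$ and $\int\vartheta\dd\mu\in[0,2\pi]$. Under this moment condition, Aubin's inequality \cite{Au79} states that
\[
\log\int e^{2U}\dd\mu\le\frac34\int|\nabla U|^2\dd\mu+2\int U\dd\mu+C\,.
\]
Together with the bound on $\mathcal J_k$, it bounds the sequence in $H^1$. The map $U\mapsto e^{2U}$ is compact from $H^1$ into every $L^t$ with $t<\infty$, so a minimizer exists. The constraints are independent as in Step 2 of the proof of Proposition~\ref{prop:sym}. The Euler--Lagrange system has right sides in every $L^t$, so all minimizers are $C^1$. Step 3 of that proof gives a zonal minimizer.

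We apply this to the values of $W$ given by Lemma~\ref{lem:mm}(a), and approximate the zonal minimizer by polynomials in $z$ with $\int e^{2U}\dd\mu=1$. Step 1 and Lemma~\ref{lem:mm}(b) give
\[
F(u)+\beta a+o(1)\ge\frac12\int_{-1}^1\Gamma(v_k(\sigma))\dd\sigma\,,
\]
where $\Gamma$ is defined as before and $v_k\to v$ in $L^1$. Fatou's lemma yields $F(u)\ge\Phi(v,a)$.

\emph{Step 3: Equality.}
Let $e^u$ be given by the right sides in \eqref{eq:glued}. Since
\[
\int_0^1\Big(\frac{y^2(1-z^2)}{(1-yz)^2}-2\log(1-yz)\Big)\dd z=-y-2\log(1-y)\,,
\]
the relations \eqref{eq:two} give
\[
F(u)=\log\frac{r^2}{(1-y_1)(1-y_2)}-\frac{y_1+y_2}2=\lambda-1-\log\lambda\,.\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{sec:6}

\subsection{A lower bound for the slope}
Let $d\ge3$ again.

\begin{lemma}\label{lem:slope}
For $0<a<I(v)$ we have $\displaystyle\tau(v,a)>\frac d{(d-1)\kappa^2}\,(I(v)-a)$.
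\end{lemma}

\begin{proof}
\emph{Step 1: The function $\psi=1/\varphi$ is convex on $[-1,1)$.}
It is smooth there, with $\psi'<0$ and $\psi(-1)=d$. By \eqref{eq:ode}, $(1-y^2)\psi'=-\psi^2-d\,y\psi$. Two differentiations give
\begin{align*}
(1-y^2)\psi''+(2\psi+(d-2)y)\psi'&=-d\,\psi\,,\\
(1-y^2)\psi'''+(2\psi+(d-4)y)\psi''&=-2\psi'(\psi'+d-1)\,.
\end{align*}
At $y=-1$ we find $\psi'=-d^2/(d+2)>1-d$ and then $\psi''>0$. At a first zero of $\psi''$ we would have $\psi'''\le0$ and $1-d<\psi'<0$. This contradicts the second equation.

\emph{Step 2: A product estimate.}
Let $Q(y)=(1-y^2)^{d/2+1}\varphi'(y)$. By \eqref{eq:cap} and \eqref{eq:ode},
\begin{align*}
Q(y)&=d\int_{-1}^y(y-z)(1-z^2)^{d/2-1}\dd z\\
&=d(1+y)^{d/2+1}\int_0^1(1-\sigma)\sigma^{d/2}\big(2-(1+y)\sigma\big)^{d/2-1}\frac{\dd\sigma}\sigma\,.
\end{align*}
The last integrand is jointly log-concave in $\log\sigma$ and $\log(1+y)$. By Pr\'ekopa's theorem on marginals \cite{Pr}, $Q$ is log-concave in $\log(1+y)$. Moreover, $Q$ is convex in $y$, with $Q(-1)=0$ and $Q(0)=1$. Since $r_0$ is the geometric mean of $1\pm y_0$,
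\[
Q(y_0)Q(-y_0)\le Q(r_0-1)^2\le r_0^2\,.
\]
By \eqref{eq:ode}, $\varphi(y_0)\varphi'(-y_0)+\varphi(-y_0)\varphi'(y_0)=\kappa^{-1}r_0^{-d-2}$. Therefore
\begin{equation}\label{eq:prod}
\frac{\varphi(y_0)}{\varphi'(y_0)}+\frac{\varphi(-y_0)}{\varphi'(-y_0)}=\frac{r_0^{d+2}}{\kappa Q(y_0)Q(-y_0)}\ge\frac{r_0^d}\kappa\,.
\end{equation}

\emph{Step 3: Conclusion.}
By \eqref{eq:param}, $\psi(y_1)=(r/r_0)^d\psi(y_0)$. The tangent line of $\psi$ at $y_0$ gives
\[
y_1-y_0\ge\big(1-(r/r_0)^d\big)\frac{\varphi(y_0)}{\varphi'(y_0)}\,.
\]
The same holds with $y_2$ and $-y_0$ in place of $y_1$ and $y_0$. Adding the two inequalities and using \eqref{eq:prod}, we obtain
\[
\tau\ge\frac{r_0^d-r^d}{\kappa r}>\frac d{(d-1)\kappa}\big(r_0^{d-1}-r^{d-1}\big)=\frac d{(d-1)\kappa^2}\,(I(v)-a)\,.\qedhere
\]
\end{proof}

\subsection{The best constant and nonattainment}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
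Integrating Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:quad}
\Phi(v,a)>\frac{d-2}{(d-1)^2}\Big(\frac{I(v)-a}\kappa\Big)^2\qquad\text{for }0\le a<I(v)\,.
\end{equation}
Let $f\notin\mathcal M_d$, so that $\delta(f)>0$. We may assume $\D(f)>0$. Along a maximizing sequence of sets, a subsequence of the volumes and areas converges to a pair $(v,a)$ with $I(v)-a=\kappa\D(f)$. In particular, $0<v<1$. Theorem~\ref{thm:profile} and continuity give $\delta(f)\ge\Phi(v,a)$, and \eqref{eq:quad} yields the strict inequality.

For optimality, take $v=1/2$ and $a\uparrow\kappa$. Since $\varphi(0)=1/(2\kappa)$ and $\varphi'(0)=1$, we have
\[
y_1=y_2\sim\frac{d(1-r)}{2\kappa}\,,\qquad\tau\sim\frac{d(\kappa-a)}{(d-1)\kappa^2}\,.
\]
Thus the ratio of the two sides of \eqref{eq:quad} tends to one. The glued bubbles $u_{1/2,a}$ have deficit $\Phi(1/2,a)$ and defect at least $1-a/\kappa$, and they converge to $1$ in $H^1$.
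\end{proof}

\subsection{The two corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Let $\|f\|_p=1$, $v=V_f(\Omega)$ and $a=A_f(\Omega)$. By \eqref{eq:sob} we may assume $0<v<1$. Theorem~\ref{thm:profile}, formula \eqref{eq:zero} and the bound $\tau\le2/r$ give
\[
1+\delta(f)\ge v^{2/p}+(1-v)^{2/p}-\frac4d\,\kappa^{1/(d-1)}a^{2/q}\,.
\]
Multiplying by $S_d$ gives the claim. The second constant is optimal because $r\tau\to2$ as $a\to0$ and the glued bubbles give equality in \eqref{eq:main}. A bubble concentrating inside $\Omega$ shows that $S_d$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lsi}]
By density, let $w\in C_c^\infty(\R^n)$. Denote the left side by $\delta_\gamma(w)$. Let $u_d$ and $\Omega_d$ be the pullbacks of $w$ and $\Omega$ under $\omega\mapsto\sqrt d\,(\omega_1,\dots,\omega_n)$, with $u_d$ normalized in $L^p$. The density of the image of $\mu$ tends to $\gamma$ locally uniformly as $d\to\infty$. Since $p-2=4/(d-2)$, it follows that
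\begin{gather*}
d\,(E(u_d)-1)\to2\delta_\gamma(w)\,,\qquad V_{u_d}(\Omega_d)\to\int_\Omega w^2\gamma\dd x\,,\\
d^{-1/2}A_{u_d}(\Omega_d)\to\int_{\partial\Omega}w^2\gamma\dd\mathcal H^{n-1}\,.
\end{gather*}
Moreover, $d^{-1/2}I\to I_\gamma$ uniformly and $\kappa^2/d\to1/(2\pi)$. Theorem~\ref{thm:const} now gives the inequality.

For optimality, take $w^2=e^{t|x_1|-t^2/2}/(2N(t))$ with $t>0$, and let $\Omega$ exhaust $\{x_1>0\}$. This half-space has weighted volume $1/2$ and weighted boundary area $N'(t)/(2N(t))$. As $t\downarrow0$,
\[
\delta_\gamma(w)=\log(2N(t))-\frac{tN'(t)}{N(t)}\sim\frac{t^2}\pi\qquad\text{and}\qquad I_\gamma(\tfrac12)-\frac{N'(t)}{2N(t)}\sim\frac t\pi\,.\qedhere
\]
\end{proof}

\end{document}
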